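\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{mathrsfs}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}\newcommand{\cK}{{\cal K}}\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}\newcommand{\cR}{{\cal R}}\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}\newcommand{\cV}{{\cal V}}\newcommand{\cX}{{\cal X}}

\begin{document}

\title{Fast-forwarding free fermions with colored or white noise: application to the statistics of fractional charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a classical algorithm that samples the evolution of noisy noninteracting fermions up to time $T$ at a cost polynomial in $\ln T$, the system size, and the inverse error. The error is controlled in diamond norm, so the algorithm reaches all many-body observables, as well as their fluctuations between realizations of the noise. It applies to white noise and to extensively many sources of Ornstein-Uhlenbeck or telegraph noise, around static or recursively driven Hamiltonians. No spectral gap, locality, or commutativity is assumed. For colored noise, we also show that an exact evaluation of even the averaged Green's function is \#P-hard. As an example, we discuss a domain wall in a dimerized chain, whose fractional charge can survive for exponentially long times, and whose full counting statistics becomes accessible at those times.
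\end{abstract}

\maketitle

\section{introduction}

Cold fermions in optical lattices are well isolated from their surroundings~\cite{Bloch}. The lasers that hold them fluctuate, however, so each experimental run has its own time-dependent Hamiltonian~\cite{Pichler}. At the end of a run, a quantum gas microscope reads out all occupation numbers at once. To describe such data one needs the whole noise-averaged many-body state, which is not Gaussian even when the particles do not interact.

Two general methods are available. For white noise, the equations of motion for products of $k$ fermion operators close~\cite{Eisler,Horstmann,Zunkovic,Barthel}. Rahmani~\cite{Rahmani} used this Heisenberg-picture closure to find the exact dynamics of few-body observables, including the long-time limit. On $L$ sites the method requires a matrix of dimension $L^k$. Counting statistics and entanglement are therefore out of its reach, except in special solvable cases~\cite{MEP,BBJ}. The second method is Langevin simulation of Gaussian trajectories. It gives many-body observables, but its cost is polynomial in the evolution time $T$~\cite{Shtanko,GG,Pocklington,Santos}. Simulation at a cost much smaller than $T$ is called \textit{fast-forwarding}. It is known for noiseless quadratic Hamiltonians~\cite{Atia,Gu} and, on quantum computers, for Lindbladians with commuting or otherwise specially structured jump operators~\cite{Shang1,Shang2,Gao}.

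Colored noise is harder. It was left open in Ref.~\cite{Rahmani}, together with noise around a time-dependent Hamiltonian. Here not even the Green's function obeys a closed equation. The stochastic Liouville equation~\cite{Kubo} restores closure by including the state of the noise, at a cost exponential in the number of noise sources.

In this paper we show that Langevin simulation itself can be fast-forwarded exponentially, for both kinds of noise and for a large class of drives. To our knowledge, no general method with cost polynomial in $L$ and $\ln T$ was known for many-body observables with white noise, or even for the density with many colored sources. We keep a polynomially large pool of single-particle propagators and double the time by multiplying them along a random perfect matching. Each member of the pool is thus reused exponentially often. Colored noise poses two further problems: successive time intervals are correlated, and the average over a single interval can only be estimated by sampling. We prove that none of the resulting errors grows faster than a power of $\ln T$.

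The construction draws on several earlier ideas. Alternating squaring with sparsification is used for graphs in Refs.~\cite{RV,PS}, and Babai~\cite{Babai} showed how to sample the infinite-time limit of a random walk on a finite group efficiently. Collisions among subset products~\cite{BS} were used to bound the importance of generators of Cayley graphs in Refs.~\cite{Basu,Hsieh}. Our Lemmas~\ref{lem:span} and~\ref{lem:lev} adapt that argument, with a peeling step as in Ref.~\cite{Koutis}. Lemma~\ref{lem:ent} is a version of the entropy method for random walks~\cite{EK,BDKY}. We also use exchangeable pairs~\cite{Stein} and antithetic sampling~\cite{HM}.

Section~\ref{sec:form} states the result and constructs the algorithm. In Sec.~\ref{sec:frac} we apply it to fractional charge, and Sec.~\ref{sec:sum} is a summary. The error bounds are proved in three appendices.

\section{formalism}\label{sec:form}

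\subsection{General setup}

As in Ref.~\cite{Rahmani}, we write $\Gamma(\mathscr P)=\sum_{ij}\mathscr P_{ij}c_i^\dagger c_j$ for an $L\times L$ matrix $\mathscr P$. The Hamiltonian is
\begin{equation}\label{eq:H}
H(t)=\Gamma\big(\mathscr H(t)\big)+\sum_{j=1}^J\alpha_j(t)\,\Gamma\big(\mathscr V_j(t)\big),
\end{equation}
with arbitrary Hermitian $\mathscr H$ and $\mathscr V_j$ of operator norm at most one. The $\alpha_j$ are independent and have zero mean. We denote averages by $\E$ and consider two cases.

\textit{White noise:} $\E\,\alpha_j(t)\alpha_j(t')=\delta(t-t')$, with Gaussian statistics and the Stratonovich convention.

\textit{Colored noise:} each $\alpha_j$ is a stationary Ornstein-Uhlenbeck or symmetric telegraph process, with
\begin{equation}
\E\,\alpha_j(t)\alpha_j(t')=e^{-\gamma_j|t-t'|},\qquad 1/R\le\gamma_j\le R .
\end{equation}
Repeating one $\mathscr V_j$ with different rates gives spectra that are sums of Lorentzians. For white noise we set $R=1$.

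The deterministic time dependence is specified by a \textit{protocol}, which is a list of $K$ symbols. An \textit{elementary} symbol prescribes constant $\mathscr H$ and $\mathscr V_j$ for a given duration, assumed to be at least $1/R$ if the noise is colored. Every other symbol is the concatenation of two earlier ones. The last symbol is the whole drive, and we call its duration $T\ge2$. A quench has $K=1$. Piecewise constant periodic, Fibonacci, and Thue-Morse drives need a number of symbols that is logarithmic in the number of pulses.

Each realization of the noise produces a single-particle propagator $u(t)\in U(L)$. For $x\in U(L)$, let $\cU_x$ be the channel that applies the corresponding Fock-space unitary to each of $r$ replicas of the system. We call any average $\E\,\cU_x$ a \textit{mixture}. Our target is
\begin{equation}
\cT_t=\E\,\cU_{u(t)} .
\end{equation}
For $r=1$ it gives the noise-averaged state, and for $r>1$ the $r$th moments over realizations.

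For superoperators, $\|\cdot\|$ is the diamond norm. It is submultiplicative, equals one on mixtures, and is unchanged by multiplication with $\cU_x$ on either side. On $k$ particles, $x$ acts as a restriction of $x^{\otimes k}$, so
\begin{equation}\label{eq:lip}
\|\cU_x-\cU_y\|\le\Lambda\|x-y\|,\qquad \Lambda=2rL .
\end{equation}
We write $\cH$ and $\cV_j$ for $-i[\Gamma(\mathscr H),\cdot\,]$ and $-i[\Gamma(\mathscr V_j),\cdot\,]$, summed over replicas. Their norms are at most $\Lambda$. The letter $C$ stands for universal constants.

\subsection{Long times at logarithmic cost}

\begin{theorem}\label{thm:main}
For white or colored noise and any protocol, a classical randomized algorithm outputs a matrix $\tilde u\in U(L)$ such that
\begin{equation}\label{eq:main}
\|\E\,\cU_{\tilde u}-\cT_T\|\le\epsilon .
\end{equation}
Its running time is polynomial in $L$, $J$, $K$, $R$, $r$, $1/\epsilon$, and $\ln T$.
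\end{theorem}

The average in Eq.~\eqref{eq:main} includes all the randomness of the algorithm. Independent runs give independent samples. The theorem has two immediate consequences.

First, take $r=1$ and a Gaussian initial state, such as a ground state or thermal state of a quadratic Hamiltonian. The state evolved with $\tilde u$ is Gaussian, and its occupation numbers can be sampled in polynomial time~\cite{TD}. Their joint distribution is within total variation distance $\epsilon/2$ of the true noise-averaged one. Operator strings of any length follow from Wick's theorem, applied to each sample.

Second, we obtain nonlinear functions of the correlation matrix $\mathscr C_{ij}=\langle c_j^\dagger c_i\rangle$, which evolves into $u\mathscr Cu^\dagger$ with $u=u(T)$. If $|F|\le1$ and $F$ is 1-Lipschitz in the Frobenius norm, then for $r$ a multiple of $L^2$,
\begin{equation}\label{eq:nonlin}
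\big|\E F(u\mathscr Cu^\dagger)-\E F(\tilde u\mathscr C\tilde u^\dagger)\big|\le\epsilon+2L^2/\sqrt r .
\end{equation}
To see this, note that the $L^2$ real orthonormal coordinates of $\mathscr C$ are expectation values of observables of norm at most one. Measuring each on $r/L^2$ replicas estimates the evolved matrix with mean square error at most $L^4/r$. Applying Eq.~\eqref{eq:main} to $F$ of this estimate gives Eq.~\eqref{eq:nonlin}. Entanglement entropies of Gaussian states are H\"older continuous in $\mathscr C$, so their averages are accessible as well.

For white noise, Ref.~\cite{Rahmani} gives the averaged Green's function exactly. One cannot expect the same for colored noise.

\begin{proposition}\label{prop:hard}
With colored noise, computing the averaged Green's function to a prescribed number of digits is \#P-hard, even for $K=R=1$ and $T=2$.
\end{proposition}

\begin{proof}
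Let $a$ be an $n\times n$ matrix of zeros and ones. Take $\mathscr H=0$, $J=n$, and a chain with sites $0,\dots,2n$. For $k\le n$, let the hopping be $g\alpha_k$ on bond $k$ and $g\sum_ja_{kj}\alpha_j$ on bond $n+k$. The lowest-order term of $u_{2n,0}$ crosses the bonds in order, at times $t_1<\dots<t_{2n}$. A monomial in the noise survives averaging only if the last $n$ bonds contribute each $\alpha_j$ once, as in Glynn's formula~\cite{Glynn}. Its average is then $\exp[-\sum_{k\le n}(t_{n+k}-t_k)]$, regardless of the order of the $\alpha_j$. Bounding the remainder of the Dyson series gives
\[
\E\,u_{2n,0}(2)=(-ig)^{2n}\big[I_n\,{\rm per}\,a+O(g\,2^{{\rm poly}(n)})\big],
\]
where $I_n\ge e^{-2n}/(2n)!$ does not depend on $a$. For $g=2^{-{\rm poly}(n)}$, comparison with the case where $a$ is the identity determines the permanent from polynomially many digits. The permanent is \#P-hard~\cite{Valiant}. Finally, $u_{2n,0}=2\langle c_*^\dagger c_{2n}\rangle$ for one particle prepared in an equal superposition of site $0$ and an isolated site $*$.
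\end{proof}

\subsection{Doubling the time with a pool of propagators}\label{sec:pool}

A \textit{pool} is a list $g=(g_1,\dots,g_N)$ of matrices in $U(L)$. It represents the mixture $\cP_g=N^{-1}\sum_i\cU_{g_i}$. If $g$ and $h$ describe two consecutive intervals, the union is described by $\cR=\cP_h\cP_g$, which involves $N^2$ products. To \textit{merge} the pools, we draw a uniformly random permutation $\sigma$ and keep only the $N$ products $h_{\sigma(i)}g_i$. Their mixture $\cR_\sigma$ satisfies
\begin{equation}\label{eq:second}
\cR_\sigma-\cR=\frac1{2N^2}\sum_{i,i'}\big(\cU_{h_{\sigma(i)}}-\cU_{h_{\sigma(i')}}\big)\big(\cU_{g_i}-\cU_{g_{i'}}\big).
\end{equation}
Because every old matrix is used exactly once, the error is of second order in differences. Resampling with replacement would add a first-order error. That would act as a spurious static Hamiltonian, whose effect doubles at each later step.

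The merged pool may occur many times in the drive. For arbitrary mixtures $\cK_0,\dots,\cK_n$, we call
\begin{equation}\label{eq:word}
W(\cX)=\cK_n\cX\cK_{n-1}\cX\cdots\cX\cK_0
\end{equation}
a \textit{word} with $n$ slots. Given an upper bound $M\ge2$ on $n$, we define
\begin{equation}\label{eq:S}
\eta=\frac1{\Lambda\sqrt M},\qquad S=1+\big\lceil2L^2\log_2(1+4/\eta)\big\rceil .
\end{equation}
Thus $S$ bits suffice to specify a propagator to accuracy $\eta$.

\begin{theorem}\label{thm:merge}
For any two pools of size $N\ge2$, which may coincide, and any word with at most $M$ slots,
\begin{equation}\label{eq:merge}
\|\E_\sigma W(\cR_\sigma)-W(\cR)\|\le C\,\frac{(S+\ln N)^{20}}{\sqrt N}.
\end{equation}
\end{theorem}

The same $\sigma$ is used in every slot, yet the bound depends on $M$ only through $\ln M$. The proof is in Appendices~\ref{app:a} and~\ref{app:b}.

Now suppose that the elementary symbols of a protocol have been assigned pools of size $N$, and that the drive consists of at most $M$ elementary steps. We go through the remaining symbols in order and assign to each the merger of the pools of its two parts, with a fresh permutation. The output $\tilde u$ is a uniformly random member of the last pool. The cost is $N$ matrix products per symbol.

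To bound the error, list the elementary symbols first. Let $W_k$ be the mixture obtained by expanding the drive into the first $k$ symbols and replacing each by its pool. If symbol $k$ is a concatenation and the earlier pools are fixed, then $W_{k-1}=W(\cR)$ and $W_k=W(\cR_\sigma)$ for one and the same word. The total error is therefore at most the number of symbols times the right side of Eq.~\eqref{eq:merge}. It remains to supply the elementary pools.

\subsection{Explicit construction for white noise}

Here $\dot\cT=(\cH+\frac12\sum_j\cV_j^2)\cT$. We split every elementary symbol into $2^k$ equal steps, which adds $k$ symbols each. To a step of length $\tau$ we assign the $2J$ matrices $e^{-i\tau\mathscr H}e^{\pm i\sqrt{J\tau}\mathscr V_j}$, repeated equally often to fill the pool. For $J\Lambda^2\tau\le1$, their mixture is
\begin{equation}
e^{\tau\cH}\frac1J\sum_j\cosh\big(\sqrt{J\tau}\,\cV_j\big)=e^{\tau(\cH+\frac12\sum_j\cV_j^2)}+O(J^2\Lambda^4\tau^2).
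\end{equation}
The errors of all steps add up to $O(J^2\Lambda^4T^22^{-k})$, so $k=O(\ln(J\Lambda T/\epsilon))$ suffices. Applying Sec.~\ref{sec:pool} with $M=2^{K+k}$ and a polynomially large $N$ gives Eq.~\eqref{eq:main}.

\subsection{Explicit construction for colored noise}\label{sec:col}

We set $M=\lceil T\rceil$ and use four parameters $B$, $\theta$, $\delta$, and $\nu$.

\textit{Blocks.} We cut the drive at random times into blocks whose lengths are set by $B$. The cuts are chosen so that only polynomially many types of blocks occur, and so that the sequence of blocks is again given by a short protocol. The noise in different blocks is treated as independent.

\textit{Histories.} For each type of block we draw $\nu$ independent stationary noise histories, held constant over time steps of length $\delta$. For each history $\alpha$ we put the propagators of both $\alpha$ and $-\alpha$ into the pool. This cancels the first-order sampling error.

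\textit{Kicks.} A fraction $\theta\le1/2$ of the pool is reserved for noiseless propagators interrupted by a single kick $e^{\pm i\mathscr V_j/\Lambda}$. The kicks guarantee that the pool fluctuates in every direction in which the sampling error can act.

Appendix~\ref{app:c} specifies these steps and proves that, after merging,
\begin{equation}\label{eq:budget}
\|\E\,\cU_{\tilde u}-\cT_T\|\le CS\sqrt{\frac RB}+\Pi\left[\sqrt\theta+\frac{\sqrt\delta}\theta+\frac1{\theta^2\nu}+\frac{(\ln N)^{20}}{\sqrt N}\right].
\end{equation}
Here and below, $\Pi$ denotes quantities bounded by fixed polynomials in $L,J,K,R,r,\ln T$, and $B$. Since $S$ does not depend on $B$, we can choose first $B$, then $1/\theta$, then $1/\delta$ and $\nu$, and finally $N$, all polynomially large, so that Eq.~\eqref{eq:main} holds.

In both constructions the output is a product of at most $M$ elementary pool members, so rounding errors are amplified by at most $O(M)$. Polynomially many digits therefore suffice throughout. This completes the proof of Theorem~\ref{thm:main}.

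\section{The statistics of fractional charge}\label{sec:frac}

Consider a dimerized chain with a domain wall~\cite{JR,SSH}. We take sites $x=-n,\dots,n$ with $n$ even, and alternating real hoppings, with two weak bonds meeting at $x=0$. Its Hamiltonian $\mathscr H$ has a single zero mode $\varphi$, which is real and decays as $e^{-|x|/\xi}$. Initially this mode and all negative-energy levels are filled. We keep $\mathscr H$ on and add colored noise to real hoppings between the two sublattices.

The usual counting argument~\cite{JS} applies to each realization. Let $\Sigma={\rm diag}[(-1)^x]$. Sublattice symmetry gives $\Sigma u^*\Sigma=u$, and initially $\mathscr C+\Sigma\mathscr C^*\Sigma=1+|\varphi\rangle\langle\varphi|$. Conjugating the last relation by $u$ and taking diagonal elements, we find
\begin{equation}
\langle n_x(t)\rangle=\tfrac12+\tfrac12\,|(u(t)\varphi)_x|^2 .
\end{equation}
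Suppose the wall is shielded, so that the noise acts only at $|x|\ge w$. Integrating the equation of motion of $u^\dagger\varphi$ gives
\begin{equation}
\E\|u(t)\varphi-\varphi\|\le t\sum_j\|\mathscr V_j\varphi\|=O\big(Jt\,e^{-w/\xi}\big).
\end{equation}
The charge profile is thus frozen for $t\ll e^{w/\xi}/J$. A Langevin simulation needs exponentially many steps in $w$ before it can see any decay.

The mean profile also does not tell us whether the charge is sharp. That is a property of the distribution of $Q=\sum_xf_x(n_x-\frac12)$, where $f$ is a smooth window around the wall~\cite{KS}. Theorem~\ref{thm:main} with $r=1$ samples this distribution, jointly for all windows, within total variation distance $\epsilon/2$. At times $T=e^{O(w/\xi)}$ the cost is polynomial in $w$ and the other parameters. The same guarantee holds when noisy second-neighbor hopping breaks the sublattice symmetry.

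\section{summary}\label{sec:sum}

We have shown that the full many-body dynamics of noisy free fermions can be sampled at a cost polynomial in the logarithm of the evolution time. This extends the access to long times found in Ref.~\cite{Rahmani} from few-body observables to the whole state, from white to colored noise, and from quenches to recursively defined drives. The price is an additive error, which Proposition~\ref{prop:hard} shows cannot in general be made exponentially small at polynomial cost, unless \#P-hard problems are tractable.

The exponents in our bounds are large and have not been optimized. We have not tested the algorithm numerically, so the pool size needed in practice is unknown. The proofs do not cover particle loss, interactions, or exponentially long correlation times.

\appendix

\section{Entropy bound}\label{app:a}

Fix $M$, $\eta$, and $S$ as in Eq.~\eqref{eq:S}. The group $U(L)$ lies in the unit ball of a normed space of real dimension $2L^2$. By comparing volumes, it is covered by at most $(1+4/\eta)^{2L^2}<2^S$ sets of diameter at most $\eta$. In particular, a ball of radius $\eta$ has Haar measure at least $2^{-S}$.

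\begin{lemma}\label{lem:ent}
Let $x_1,\dots,x_n\in U(L)$ be independent, with $\cP_i=\E\,\cU_{x_i}$. For any set $I$ of at most $M$ indices,
\begin{equation}
\sum_{i\in I}\E\|(\cU_{x_i}-\cP_i)\cP_{i-1}\cdots\cP_1\|^2\le11S,\qquad
\sum_{i\in I}\E\|\cP_n\cdots\cP_{i+1}(\cU_{x_i}-\cP_i)\|^2\le11S .
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0$ be independent and uniform on the $\eta$-ball around the identity. Let $p_i$ be the Haar density of $x_i\cdots x_1x_0$, and set $H_i=\int p_i\ln p_i$. Then $H_0\le S\ln2$ and $H_i\ge0$. Write $xp$ for the left translate of $p$, so that $p_i=\E\,x_ip_{i-1}$. Invariance of the Haar measure and Pinsker's inequality give
\[
H_{i-1}-H_i=\E\,D_{\rm KL}(x_ip_{i-1}\|p_i)\ge\tfrac12\E\|x_ip_{i-1}-p_i\|_1^2 .
\]
Integrating $\cU_x$ against $x_ip_{i-1}-p_i$ yields $(\cU_{x_i}-\cP_i)\cP_{i-1}\cdots\cP_1\,\E\,\cU_{x_0}$. By Eq.~\eqref{eq:lip}, the last factor is within $\Lambda\eta=M^{-1/2}$ of the identity. Hence
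\begin{equation}\label{eq:tv}
\|(\cU_{x_i}-\cP_i)\cP_{i-1}\cdots\cP_1\|\le\|x_ip_{i-1}-p_i\|_1+2M^{-1/2}.
\end{equation}
The first sum is therefore at most $4S\ln2+8\le11S$. For the second, use $x_0x_n\cdots x_i$ and right translates.
\end{proof}

We next record how such bounds control words. For $0\le b<a\le n+1$, let $[a,b]_\cX=\cK_{a-1}\cX\cdots\cX\cK_b$ be the part of Eq.~\eqref{eq:word} strictly between slots $a$ and $b$. Telescoping gives
\begin{equation}\label{eq:tele}
W(\cX)-W(\cX')=\sum_{b=1}^n[n+1,b]_\cX\,(\cX-\cX')\,[b,0]_{\cX'} .
\end{equation}
Let $|\cdot|_+$ and $|\cdot|_-$ be two seminorms on superoperators. We call a mixture $\cX$ \textit{$\kappa$-regular} if, in every word with at most $M$ slots,
\begin{equation}
\sum_{b=1}^n\big|[n+1,b]_\cX\big|_+^2\le\kappa,\qquad\sum_{b=1}^n\big|[b,0]_\cX\big|_-^2\le\kappa .
\end{equation}
We say that $\cD$ has \textit{weight} $\omega$ if $\|\cA\cD\cB\|\le\omega|\cA|_+|\cB|_-$ for all $\cA$ and $\cB$.

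\begin{lemma}\label{lem:sum}
If $\cX,\cX',\cX''$ are $\kappa$-regular and $\cD,\cD'$ have weights $\omega,\omega'$, then
\begin{align}
\sum_b\big\|[n+1,b]_\cX\,\cD\,[b,0]_{\cX'}\big\|&\le\kappa\omega,\label{eq:single}\\
\sum_{a>b}\big\|[n+1,a]_\cX\,\cD\,[a,b]_{\cX'}\,\cD'\,[b,0]_{\cX''}\big\|&\le S\kappa^2\omega\omega'.\label{eq:double}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:single} is the Cauchy-Schwarz inequality. For Eq.~\eqref{eq:double}, group the pairs $a>b$ by the smallest dyadic interval of slots containing both. Then $b$ lies in its lower half $I_-$ and $a$ in its upper half $I_+$. Let $m$ be the first slot of $I_+$, and factor
\[
[a,b]_{\cX'}={\cal C}_a\,[m,b]_{\cX'},\qquad{\cal C}_m=1,\quad{\cal C}_a=[a,m]_{\cX'}\cX'\quad(a>m).
\]
Regularity, applied to the subwords above and below this splitting point, gives $\sum_a|{\cal C}_a|_-^2\le\kappa$ and $\sum_b|[m,b]_{\cX'}|_+^2\le\kappa$. Split each norm at the same point and use the weights. By Cauchy-Schwarz, the group contributes at most
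\[
\kappa\omega\omega'\Big(\sum_{a\in I_+}\big|[n+1,a]_\cX\big|_+^2\Big)^{1/2}\Big(\sum_{b\in I_-}\big|[b,0]_{\cX''}\big|_-^2\Big)^{1/2}.
\]
Dyadic intervals of one length are disjoint, so together they contribute at most $\kappa^2\omega\omega'$. There are at most $\lceil\log_2M\rceil\le S$ lengths.
\end{proof}

\section{Error of one merging step}\label{app:b}

Lemma~\ref{lem:ent}, applied to the merged pool, controls only the $N$ products that were kept. Equation~\eqref{eq:second} involves the two factors separately. We first show that the kept products control all $N^2$ of them.

\subsection{Short relations}

Call $f:U(L)\to[0,\infty)$ a \textit{gauge} if
\begin{equation}\label{eq:gauge}
f(xy^{-1}z)\le f(x)+f(y)+f(z),
\end{equation}
and if $|f(x)-f(y)|\le1$ whenever $\|x-y\|\le\eta$. Left and right translates of a gauge are gauges. We say that a set $A$ \textit{spans} $x$ if $x$ is within $\eta$ of an alternating product $a_1a_2^{-1}a_3\cdots a_{2k+1}$ of at most $4S-3$ factors from $A$. In that case $f(x)\le1+(4S-3)\max_Af$ for every gauge, and so
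\begin{equation}\label{eq:span}
1+f(x)^2\le16S^2\max_A(1+f^2).
\end{equation}

\begin{lemma}\label{lem:span}
In any sequence in $U(L)$, at most $S$ terms are not spanned by their predecessors.
\end{lemma}

\begin{proof}
Suppose $x_0,\dots,x_S$ are such terms, and put $y_i=x_0^{-1}x_i$. Two of the $2^S$ products $y_1^{e_1}\cdots y_S^{e_S}$ with $e_i\in\{0,1\}$ are within $\eta$ of each other. Let $i$ be the last index at which their exponents differ. Canceling the common factors on the right gives $\|py_i-p'\|\le\eta$, where $p$ and $p'$ are subproducts of $y_1\cdots y_{i-1}$. Thus $x_i$ is within $\eta$ of $x_0p^{-1}p'$. This is an alternating product of at most $4S-3$ predecessors, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lev}
For every pool $g$ there are numbers $\lambda_i>0$, with mean at most $\Omega=16S^3(1+\ln N)$, such that every gauge satisfies
\begin{equation}
f(g_i)^2\le\lambda_i\Big(1+\frac1N\sum_{i'}f(g_{i'})^2\Big).
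\end{equation}
\end{lemma}

\begin{proof}
Go through the pool and select each member that is not spanned by those already selected. This gives a layer of at most $S$ members that spans the pool. Remove the layer and repeat. A member of layer $k$ is spanned by each of the $k$ disjoint layers $1,\dots,k$. Summing Eq.~\eqref{eq:span} over these layers shows that $\lambda_i=16S^2N/k$ works. The mean of the $\lambda_i$ is at most $16S^3\sum_{k\le N}1/k$.
\end{proof}

\subsection{Comparison of the kept products with all products}

Let $\lambda_i$ and $\mu_k$ be the numbers given by Lemma~\ref{lem:lev} for $g$ and $h$. Arrange the products $h_kg_i$ in a table with rows $k$ and columns $i$. For a gauge $f$, write $f_{ki}=f(h_kg_i)$ and
\begin{equation}
F=1+\frac1{N^2}\sum_{k,i}f_{ki}^2,\qquad F_\sigma=1+\frac1N\sum_if_{\sigma(i)i}^2 .
\end{equation}
We set
\begin{equation}
\ell=S+\ln N,\qquad\zeta=8\Omega^2,\qquad q=\frac1{4\zeta},\qquad m=\lceil4\ell/q\rceil .
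\end{equation}
Then $\Omega=O(\ell^4)$ and $m=O(\ell^9)$. We may assume $N\ge4m/q$. Otherwise $N=O(\ell^{17})$, and Eq.~\eqref{eq:merge} holds because its left side is at most $2$.

\begin{lemma}\label{lem:comp}
There is a set of good permutations, whose complement has probability $p=O(\Omega^2/N)$, such that $F\le CS^2mF_\sigma$ for every good $\sigma$ and every gauge.
\end{lemma}

\begin{proof}
Let $y_{ki}=\sqrt{\mu_k\lambda_i}$ if this number exceeds $\zeta$, and $y_{ki}=0$ otherwise. Call $\sigma$ good if

(i) $Y=N^{-1}\sum_iy_{\sigma(i)i}\le1/4$, and

(ii) at least half of the $m$-element subsets of the kept entries span all but $qN^2$ entries of the table.

For (i), the bound $y_{ki}\le\mu_k\lambda_i/\zeta$ gives $\E Y\le1/8$. The variance formula for permutation sums~\cite{Hoeffding} gives
\[
{\rm Var}\,Y\le\frac1{N^2(N-1)}\sum_{k,i}y_{ki}^2\le\frac{\Omega^2}{N-1}.
\]
So (i) fails with probability at most $64\Omega^2/(N-1)$.

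For (ii), a random subset for a random $\sigma$ is obtained by drawing $m$ entries in turn, each uniformly among the \textit{free} entries, whose row and column are still unused. The number of free entries not spanned by the earlier draws can only decrease. While it exceeds $qN^2/2$, the next draw is unspanned with probability at least $q/2$. By Lemma~\ref{lem:span}, at most $S$ draws are unspanned. The probability that the number still exceeds $qN^2/2$ at the end is therefore at most
\[
{\rm Prob}\big[{\rm Binomial}(m,q/2)\le S\big]\le2^S(1-q/4)^m\le1/N .
\]
At most $2mN\le qN^2/2$ entries are not free. By Markov's inequality, (ii) fails with probability at most $2/N$.

Now fix a good $\sigma$ and a gauge $f$. Fewer than half of the subsets have $\sum(1+f^2)>2mF_\sigma$. By (ii) and Eq.~\eqref{eq:span}, all but $qN^2$ entries therefore satisfy
\[
f_{ki}\le\beta,\qquad\beta^2=32S^2mF_\sigma .
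\]
Choose a column $i_0$ with at most $qN$ exceptions, and a row $k_0$ with $f_{k_0i_0}\le\beta$. Put $v_k=f_{ki_0}$ and $w_i=f_{k_0i}$. The identity $h_kg_i=(h_kg_{i'})(h_{k'}g_{i'})^{-1}(h_{k'}g_i)$ and Eq.~\eqref{eq:gauge} bound each corner of a rectangle in the table by the sum of the other three. Hence
\begin{equation}\label{eq:rect}
f_{ki}\le v_k+w_i+\beta,\qquad|v_k-w_i|\le f_{ki}+\beta .
\end{equation}
Define
\[
Z=2+\frac1N\sum_kv_k^2+\frac1N\sum_iw_i^2
=2+\frac1N\sum_i(v_{\sigma(i)}-w_i)^2+\frac2N\sum_iv_{\sigma(i)}w_i .
\]
By Eq.~\eqref{eq:rect}, the sum of squared differences contributes at most $4\beta^2$. In the last sum, terms with $v_{\sigma(i)}\le\beta$ contribute at most $4\beta^2+Z/4$, since $2\beta w\le4\beta^2+w^2/4$. There are at most $qN$ other terms. For these we apply Lemma~\ref{lem:lev} to translates of $f$, which gives $2v_kw_i\le\sqrt{\mu_k\lambda_i}\,Z$. They contribute at most $(q\zeta+Y)Z\le Z/2$.

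Altogether $Z\le2+8\beta^2+3Z/4$, so $Z\le40\beta^2$. The first inequality in Eq.~\eqref{eq:rect} now gives $F\le C\beta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:merge}}

For any indices $i,i',k,k'$, consider the seminorms
\begin{equation}\label{eq:semi}
|\cA|_+=\frac{\|\cA(\cU_{h_k}-\cU_{h_{k'}})\|}{\sqrt{\mu_k+\mu_{k'}}},\qquad
|\cB|_-=\frac{\|(\cU_{g_i}-\cU_{g_{i'}})\cB\|}{\sqrt{\lambda_i+\lambda_{i'}}}.
\end{equation}
We claim that $\cR$, and $\cR_\sigma$ for every good $\sigma$, are $\kappa$-regular with $\kappa=CS^3m=O(\ell^{12})$.

Let $\cX$ be one of these mixtures, take any word, and define
\[
f(x)=\Big(\sum_b\big\|(\cU_x-\cX)[b,0]_\cX\big\|^2\Big)^{1/2}.
\]
This is a gauge. The continuity condition follows from $\sqrt M\Lambda\eta=1$, and Eq.~\eqref{eq:gauge} follows from
\[
\cU_{xy^{-1}z}-\cX=\cU_{xy^{-1}}\big[(\cU_z-\cX)-(\cU_y-\cX)\big]+(\cU_x-\cX).
\]
Lemma~\ref{lem:ent} gives $F\le1+11S$ if $\cX=\cR$, and $F_\sigma\le1+11S$ if $\cX=\cR_\sigma$. In both cases $F\le CS^3m$, by Lemma~\ref{lem:comp}. Choose a row $k_1$ on which the mean of $1+f^2$ is at most $F$. Multiplying on the left by $\cU_{h_{k_1}}$ and using Lemma~\ref{lem:lev}, we get
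\[
\sum_b\big\|(\cU_{g_i}-\cU_{g_{i'}})[b,0]_\cX\big\|^2\le2f_{k_1i}^2+2f_{k_1i'}^2\le2(\lambda_i+\lambda_{i'})F .
\]
This is the required bound for $|\cdot|_-$. The bound for $|\cdot|_+$ follows in the same way from the gauge built on $[n+1,b]_\cX(\cU_x-\cX)$, with rows and columns exchanged.

Now draw $i$ and $i'$ uniformly and independently. Let $\sigma'$ be $\sigma$ with the values $k=\sigma(i)$ and $k'=\sigma(i')$ interchanged, and set
\[
\cD=(\cU_{h_k}-\cU_{h_{k'}})(\cU_{g_i}-\cU_{g_{i'}}).
\]
Then $\cR_\sigma-\cR_{\sigma'}=\cD/N$, and Eq.~\eqref{eq:second} reads $\cR_\sigma-\cR=\frac12\E_{i,i'}\cD$. With the seminorms~\eqref{eq:semi}, $\cD$ has a weight $\omega$ given by $\omega^2=(\lambda_i+\lambda_{i'})(\mu_k+\mu_{k'})$. Each of $k,k'$ is uniform given $i,i'$, so $\E\omega^2\le4\Omega^2$.

Bad permutations contribute at most $2p$ to the left side of Eq.~\eqref{eq:merge}. By Eq.~\eqref{eq:tele}, the good ones contribute
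\[
\tfrac12\,\E\Big[\mathbf 1_{\sigma\text{ good}}\sum_b[n+1,b]_{\cR_\sigma}\,\cD\,[b,0]_\cR\Big].
\]
The part with $\sigma'$ bad has norm at most $\frac12\kappa\sqrt{p\,\E\omega^2}\le\kappa\Omega\sqrt p$, by Eq.~\eqref{eq:single}.

In the remaining part both permutations are good. Exchanging $\sigma$ and $\sigma'$ preserves the probability measure and reverses the sign of $\cD$. We may therefore replace $[n+1,b]_{\cR_\sigma}$ by
\[
\tfrac12\big([n+1,b]_{\cR_\sigma}-[n+1,b]_{\cR_{\sigma'}}\big)=\frac1{2N}\sum_{a>b}[n+1,a]_{\cR_\sigma}\,\cD\,[a,b]_{\cR_{\sigma'}} .
\]
By Eq.~\eqref{eq:double}, this part has norm at most $S\kappa^2\Omega^2/N$. The total is
\[
2p+\kappa\Omega\sqrt p+\frac{S\kappa^2\Omega^2}N=O\Big(\frac{\ell^{20}}{\sqrt N}+\frac{\ell^{33}}N\Big).
\]
The first term on the right dominates whenever it is less than one. This proves Eq.~\eqref{eq:merge}.\qed

\section{Reduction of colored noise to finite pools}\label{app:c}

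\subsection{Blocks and cells}

Let $B\ge2$. Halve the elementary symbols until they are shorter than $B$. The protocol then has $K'=O(K\ln T)$ symbols, and all elementary durations are still at least $1/R$. If $T<B$, the drive is a single block.

Otherwise, call a symbol \textit{long} if it lasts at least $B$, and \textit{minimal} if it is long but neither of its two parts is. In each minimal symbol choose one uniformly random cut, and use it at every occurrence of that symbol. The occurrences of minimal symbols are disjoint in time. For any $G\ge0$ we therefore have
\begin{equation}\label{eq:cuts}
\E\sum_{\text{cuts }t}G(t)\le\frac1B\int_0^TG(t)\,dt .
\end{equation}

Every long symbol consists of a head, a possibly empty sequence of complete blocks, and a tail. Joining two long symbols creates one new type of block from a tail and a head. Joining a long and a short symbol extends a head or a tail by less than $B$. We count the head and tail of the whole drive as blocks too. There are then at most $K'+2$ types of blocks, each of length at most $2(K'+1)B$. The drive consists of at most $M$ blocks, and their order is given by a protocol with $O(K')$ symbols.

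We also divide each elementary symbol into equal \textit{cells}, with lengths between $1/(2\Lambda R)$ and $1/\Lambda$. A cell contains at most one cut.

Let $\cU^\alpha_{t,t'}$ be the channel from time $t'$ to $t$ for the history $\alpha$, so that $\cU^0$ is the noiseless channel. Put $D=\lceil\log_2(\Lambda M)\rceil$. For mixtures $\cA$ and $\cB$, the functions of $t$
\begin{equation}\label{eq:funcs}
\cV_j(t)\,\cU^0_{t,t_0}\cB\qquad\text{and}\qquad\cA\,\cU^0_{t_1,t}\cV_j(t)
\end{equation}
differ on each cell from their Taylor polynomials of degree $D$ by at most $\Lambda/(D+1)!\le1/M$.

We use the Markov brothers' inequality~\cite{BE}: a polynomial ${\cal Z}$ of degree at most $D$ on an interval of length $l$ obeys
\begin{equation}\label{eq:markov}
\max\|\dot{\cal Z}\|\le2D^2l^{-1}\max\|{\cal Z}\| .
\end{equation}
It extends from scalars to normed spaces by applying linear functionals. It implies that $\|{\cal Z}\|$ stays above half its maximum within a distance $l/(4D^2)$ of the maximum point. Consequently,
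\begin{equation}\label{eq:grid}
\max\|{\cal Z}\|\le2\max_{\rm grid}\|{\cal Z}\|,\qquad\max\|{\cal Z}\|\le\frac{8D^2}l\int\|{\cal Z}\|\,dt,
\end{equation}
where the grid consists of $2D^2+1$ equally spaced points.

\subsection{Antithetic pairs and kicks}

For a block $[t_0,t_1]$, define $|\cB|_-$ and $|\cA|_+$ as the suprema of the norms of the two functions~\eqref{eq:funcs}, over $j$ and over $t$ in the block. These seminorms depend only on the type of the block.

Let $\cQ[\alpha]=\frac12(\cU^\alpha_{t_1,t_0}+\cU^{-\alpha}_{t_1,t_0})$. Apply Duhamel's formula once from each side. The term linear in $\alpha$ cancels, leaving
\begin{equation}
\cQ[\alpha]=\cU^0_{t_1,t_0}+\sum_{j,k}\iint_{t'<t}\alpha_j(t)\alpha_k(t')\;\cU^0_{t_1,t}\cV_j(t)\,\frac{\cU^\alpha_{t,t'}+\cU^{-\alpha}_{t,t'}}2\,\cV_k(t')\,\cU^0_{t',t_0}\,dt\,dt' .
\end{equation}
Write $\|\alpha\|_1=\sum_j\int|\alpha_j|\,dt$. Since $\|\cU^\alpha-\cU^{\alpha'}\|\le\Lambda\|\alpha-\alpha'\|_1$, the difference $\cQ[\alpha]-\cQ[\alpha']$ has weight
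\begin{equation}\label{eq:weight}
\Lambda\,\big(1+\|\alpha\|_1+\|\alpha'\|_1\big)^2\,\|\alpha-\alpha'\|_1 .
\end{equation}

The kicks are the unitary channels
\begin{equation}
{\cal F}^\pm_{j,t}=\cU^0_{t_1,t}\,e^{\pm\cV_j/\Lambda}\,\cU^0_{t,t_0}.
\end{equation}
Here $t$ runs over a grid of $2D^2+1$ points on the part of each cell inside the block, and $\cV_j$ takes its value in that cell. We repeat some pairs if necessary, so that all types have the same number $n_F\le\Pi$ of kicks. Let $\Phi$ be their uniform average. From the power series of $\cosh z-1$, the difference $\Phi-\cU^0_{t_1,t_0}$ has weight $1$.

\begin{lemma}\label{lem:kick}
For any mixture $\cP$, the mixture $\cX=\theta\Phi+(1-\theta)\cP$ is $(\Pi/\theta)$-regular.
\end{lemma}

\begin{proof}
For $\|z\|\le1$ we have $\sinh z=z\phi(z)$, where $\phi(z)$ commutes with $z$ and $\|\phi(z)-1\|<1/2$. Hence $\|\cV_j\cU^0_{t,t_0}\cB\|\le\Lambda\|({\cal F}^+_{j,t}-{\cal F}^-_{j,t})\cB\|$. With the Taylor approximation and Eq.~\eqref{eq:grid}, every mixture $\cB$ satisfies
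\[
|\cB|_-\le4\Lambda\max_{j,t,\pm}\|({\cal F}^\pm_{j,t}-\cX)\cB\|+3/M .
\]
Set $\cB=[b,0]_\cX$, square, and sum over $b$. Each kick has probability at least $\theta/n_F$ in $\cX$, so Lemma~\ref{lem:ent} bounds the sum by $C\Lambda^2n_FS/\theta$. The argument for $|\cdot|_+$ is the same.
\end{proof}

\subsection{Two estimates on the exact evolution}

Let $\cT^{\,c}_t=\E[\,\cU_{u(t)}\,|\,\alpha(t)]$, and define
\begin{equation}
\Delta_t^2=\E\|\cT^{\,c}_t-\cT_t\|^2 .
\end{equation}
This measures how strongly the system is correlated with the present value of the noise. Note that $\Delta_0=0$.

\begin{lemma}\label{lem:mem}
$\int_0^T\Delta_t^2\,dt\le CRS$.
\end{lemma}

\begin{proof}
First hold the noise at the value $y_k=\alpha(k\tau)$ during $[k\tau,(k+1)\tau)$, and let $u_k$ be the resulting propagator at time $k\tau$. Take $x_0$ as in Lemma~\ref{lem:ent}. Let $p_k$ and $p_k^+$ be the conditional densities of $u_kx_0$ and $u_{k+1}x_0$, given $y_k$. Then $p_k^+$ is a left translate of $p_k$, and the Markov property gives $p_{k+1}=\E[p_k^+|y_{k+1}]$. For $H_k=\E\int p_k\ln p_k$ we obtain
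\[
H_k-H_{k+1}=\E\,D_{\rm KL}(p_k^+\|p_{k+1})\ge\E\Big\|\sqrt{p_k^+}-\sqrt{p_{k+1}}\Big\|_2^2\ge\big(1-e^{-2\tau/R}\big)\,{\rm Var}\sqrt{p_{k+1}} .
\]
The variance is that of a random vector in $L^2(U(L))$. In the last step we used that $p_k^+$ is a function of $y_k$, and that the noise has spectral gap $\min_j\gamma_j\ge1/R$. The best prediction from $y_k$ thus accounts for at most a fraction $e^{-2\tau/R}$ of the variance of any function of $y_{k+1}$.

Any two densities satisfy $\|p-p'\|_1\le2\|\sqrt p-\sqrt{p'}\|_2$. Comparison with an independent copy then gives $\E\|p_k-\E p_k\|_1^2\le8\,{\rm Var}\sqrt{p_k}$. Since $0\le H_k\le S\ln2$,
\[
\big(1-e^{-2\tau/R}\big)\sum_k\E\|p_k-\E p_k\|_1^2\le8S\ln2 .
\]
As in Eq.~\eqref{eq:tv}, passing from densities to channels adds at most $2M^{-1/2}$ to each norm.

Finally let $\tau\to0$. Mean-square continuity of the noise gives $u_k-u(k\tau)\to0$ in mean square, uniformly on $[0,T]$. The function $\Delta_t$ is continuous, because the Markov semigroup of the noise is strongly continuous. The Riemann sums therefore converge, and the integral is at most $8RS\ln2+8T/M$.
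\end{proof}

\begin{lemma}\label{lem:true}
For any choice of cuts, $\sum_{\text{blocks }[t_0,t_1]}|\cT_{t_0}|_-^2\le\Pi$, where each block uses its own seminorm.
\end{lemma}

\begin{proof}
Let ${\cal M}_j(t)=\E[\alpha_j(t)\,\cU_{u(t)}]$. Conditioning on $\alpha(t)$ and using Cauchy-Schwarz gives
\[
\|{\cal M}_j\|\le\Delta_t,\qquad\big\|\E[\alpha_j\alpha_k\,\cU_{u(t)}]-\delta_{jk}\cT_t\big\|\le\sqrt3\,\Delta_t .
\]
For both kinds of colored noise, $\alpha_j(t)+\gamma_j\int_0^t\alpha_j$ is a martingale. This gives the moment equations~\cite{SL}
\[
\dot\cT=\cH\cT+\sum_j\cV_j{\cal M}_j,\qquad
\dot{\cal M}_j=(\cH-\gamma_j){\cal M}_j+\sum_k\cV_k\,\E[\alpha_j\alpha_k\,\cU_{u(t)}].
\]
It follows that
\begin{equation}\label{eq:mom}
\|\dot\cT-\cH\cT\|\le\Pi\Delta_t,\qquad\|\dot{\cal M}_j-\cV_j\cT\|\le\Pi\Delta_t .
\end{equation}

Fix a block, and let $I$ be the integral of $\Delta_t$ over all cells that overlap it. On these cells, the first inequality gives $\|\cT_t-\cU^0_{t,t_0}\cT_{t_0}\|\le\Pi I$, where $\cU^0_{t,t_0}$ is the inverse evolution if $t<t_0$.

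In one such cell, let ${\cal Z}$ be the Taylor polynomial of $\cV_j\cU^0_{t,t_0}\cT_{t_0}$. The second inequality gives $\|\dot{\cal M}_j-{\cal Z}\|\le\Pi(\Delta_t+I)+1/M$. Choose $t_*$ in the cell with $\Delta_{t_*}\le2\Lambda RI$, and put ${\cal Y}(t)=\int_{t_*}^t{\cal Z}$. Integrating and using $\|{\cal M}_j\|\le\Delta$, we find
\[
\|{\cal Y}(t)\|\le\Delta_t+\Pi I+1/M .
\]
The mean of $\|{\cal Y}\|$ over the cell is thus at most $\Pi(I+1/M)$. Now apply the second bound in Eq.~\eqref{eq:grid}, followed by Eq.~\eqref{eq:markov}, to the polynomial ${\cal Y}$ of degree $D+1$. This gives $\max\|{\cal Z}\|\le\Pi(I+1/M)$, and hence $|\cT_{t_0}|_-\le\Pi(I+1/M)$.

By Cauchy-Schwarz, $I^2$ is at most $\Pi$ times the integral of $\Delta_t^2$ over the same cells. Each cell overlaps at most two blocks, and there are at most $M$ blocks. Lemma~\ref{lem:mem} completes the proof.
\end{proof}

\subsection{Proof of Eq.~\eqref{eq:budget}}

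For each type of block, let $\Psi=\E\,\cU^\alpha_{t_1,t_0}$. The noise is symmetric under $\alpha\to-\alpha$, so $\Psi=\E\cQ[\alpha]$. Let $\hat\alpha$ be $\alpha$ held constant over steps of length $\delta$, and let $\hat\alpha^1,\dots,\hat\alpha^\nu$ be independent copies of it. Define
\begin{equation}
\cX_1=\theta\Phi+(1-\theta)\Psi,\qquad
\cX_2=\theta\Phi+(1-\theta)\E\cQ[\hat\alpha],\qquad
\cX_3=\theta\Phi+\frac{1-\theta}\nu\sum_{i=1}^\nu\cQ[\hat\alpha^i].
\end{equation}
All three are $(\Pi/\theta)$-regular by Lemma~\ref{lem:kick}, whatever histories are drawn. We pass from $\cT_T$ to the algorithm in four steps.

\textit{Cutting the noise.} Let block $k$ be $[t_{k-1},t_k]$, and let $\cA_k$ be the product of the mixtures $\cX_1$ of all later blocks. The difference between $\cT_T$ and the product of all the $\cX_1$ is $\sum_k\cA_k(\cT_{t_k}-\cX_1\cT_{t_{k-1}})$. By the Markov property,
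\begin{equation}\label{eq:cutsplit}
\cT_{t_k}-\cX_1\cT_{t_{k-1}}=\E\Big[\big(\cU^\alpha_{t_k,t_{k-1}}-\cX_1\big)\big(\cT^{\,c}_{t_{k-1}}-\cT_{t_{k-1}}\big)\Big]+\theta(\Psi-\Phi)\cT_{t_{k-1}} .
\end{equation}
The true block propagator has probability $1-\theta\ge1/2$ in $\cX_1$. Lemma~\ref{lem:ent} therefore gives
\[
\sum_k\E\big\|\cA_k\big(\cU^\alpha_{t_k,t_{k-1}}-\cX_1\big)\big\|^2\le22S .
\]
By Cauchy-Schwarz, the first terms of Eq.~\eqref{eq:cutsplit} contribute at most $(22S\sum_k\Delta_{t_{k-1}}^2)^{1/2}$. Averaged over the cuts, this is at most $CS\sqrt{R/B}$, by Eq.~\eqref{eq:cuts} and Lemma~\ref{lem:mem}.

By Eq.~\eqref{eq:weight} with $\alpha'=0$, the difference $\Psi-\Phi$ has weight $\Pi$. Lemma~\ref{lem:kick}, applied to each type, gives $\sum_k|\cA_k|_+^2\le\Pi/\theta$. With Lemma~\ref{lem:true}, the second terms contribute at most $\Pi\sqrt\theta$.

\textit{Discretizing time.} We have $\E(\alpha_j-\hat\alpha_j)^2\le2R\delta$ at all times, and all fixed moments of $\|\alpha\|_1$ and $\|\hat\alpha\|_1$ are at most $\Pi$. By Eq.~\eqref{eq:weight}, $\cX_1-\cX_2$ has weight $\Pi\sqrt\delta$. Replacing $\cX_1$ by $\cX_2$, one type at a time, costs $\Pi\sqrt\delta/\theta$ by Eqs.~\eqref{eq:tele} and~\eqref{eq:single}.

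\textit{Sampling.} We replace $\cX_2$ by $\cX_3$ for one type, with the histories of the other types fixed. Put $\cD=\cQ[\hat\alpha^1]-\E\cQ[\hat\alpha]$. By Eq.~\eqref{eq:tele} and the symmetry among the histories,
\[
\E W(\cX_3)-W(\cX_2)=(1-\theta)\sum_b\E\big[[n+1,b]_{\cX_3}\,\cD\,[b,0]_{\cX_2}\big].
\]
Let $\cX_3'$ be $\cX_3$ with $\hat\alpha^1$ replaced by an independent copy. It is independent of $\cD$, and $\E\cD=0$. We may therefore subtract $[n+1,b]_{\cX_3'}$ from the first factor. Telescoping once more produces the double sum~\eqref{eq:double}, with insertions $\cX_3-\cX_3'$ and $\cD$. By Eq.~\eqref{eq:weight}, the mean product of their weights is at most $\Pi/\nu$. Summed over types, this step costs $\Pi/(\theta^2\nu)$.

\textit{Merging.} Take $1/\theta$ to be an integer and $N$ a multiple of $2\nu n_F/\theta$. Each $\cX_3$ is then exactly the mixture of a pool of size $N$, with suitably repeated members. Every member is a product of polynomially many matrix exponentials. Applying Sec.~\ref{sec:pool} to the protocol of blocks costs $\Pi(\ln N)^{20}/\sqrt N$.

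Adding the four errors gives Eq.~\eqref{eq:budget}.\qed

\begin{thebibliography}{99}
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{Pichler} H. Pichler, J. Schachenmayer, A. J. Daley, and P. Zoller, Phys. Rev. A \textbf{87}, 033606 (2013).
\bibitem{Eisler} V. Eisler, J. Stat. Mech. P06007 (2011).
\bibitem{Horstmann} B. Horstmann, J. I. Cirac, and G. Giedke, arXiv:1207.1653.
\bibitem{Zunkovic} B. \v{Z}unkovi\v{c}, arXiv:1310.2278.
\bibitem{Barthel} T. Barthel and Y. Zhang, arXiv:2112.08344.
\bibitem{Rahmani} A. Rahmani, \textit{Dynamics of noisy quantum systems in the Heisenberg picture: application to the stability of fractional charge}, arXiv:1404.2286.
\bibitem{MEP} M. V. Medvedyeva, F. H. L. Essler, and T. Prosen, Phys. Rev. Lett. \textbf{117}, 137202 (2016).
\bibitem{BBJ} M. Bauer, D. Bernard, and T. Jin, SciPost Phys. \textbf{6}, 045 (2019).
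\bibitem{Shtanko} O. Shtanko, A. Deshpande, P. S. Julienne, and A. V. Gorshkov, arXiv:2005.10840.
\bibitem{GG} G. Gonz\'alez-Garc\'ia, A. V. Gorshkov, J. I. Cirac, and R. Trivedi, arXiv:2502.05658.
\bibitem{Pocklington} A. Pocklington and A. A. Clerk, arXiv:2503.23469.
\bibitem{Santos} R. A. Santos, arXiv:2601.12368.
\bibitem{Atia} Y. Atia and D. Aharonov, arXiv:1610.09619.
\bibitem{Gu} S. Gu, R. D. Somma, and B. \c{S}ahino\u{g}lu, arXiv:2105.07304.
\bibitem{Shang1} Z.-X. Shang, D. An, and C. Shao, arXiv:2509.09517.
\bibitem{Shang2} Z.-X. Shang, N. Guo, P. Rebentrost, A. Aspuru-Guzik, T. Li, and Q. Zhao, arXiv:2510.06759.
\bibitem{Gao} M. Gao, Z. Ji, and C. Liu, arXiv:2511.10253.
\bibitem{Kubo} R. Kubo, J. Math. Phys. \textbf{4}, 174 (1963).
\bibitem{RV} E. Rozenman and S. Vadhan, \textit{Derandomized squaring of graphs}, in Proc. RANDOM (2005).
\bibitem{PS} R. Peng and D. A. Spielman, \textit{An efficient parallel solver for SDD linear systems}, in Proc. STOC (2014).
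\bibitem{Babai} L. Babai, \textit{Local expansion of vertex-transitive graphs and random generation in finite groups}, in Proc. STOC (1991).
\bibitem{BS} L. Babai and E. Szemer\'edi, \textit{On the complexity of matrix group problems I}, in Proc. FOCS (1984).
\bibitem{Basu} A. Basu, P. K. Kothari, Y. P. Liu, and R. Meka, arXiv:2508.08169.
\bibitem{Hsieh} J.-T. Hsieh, D. Z. Lee, S. Mohanty, A. Putterman, and R. Y. Zhang, \textit{Sparsifying Cayley graphs on every group}, preprint (2025).
\bibitem{Koutis} I. Koutis, \textit{Simple parallel and distributed algorithms for spectral graph sparsification}, in Proc. SPAA (2014).
\bibitem{EK} A. Erschler and A. Karlsson, Ann. Inst. Fourier \textbf{60}, 2095 (2010).
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin, Ann. Probab. \textbf{43}, 2332 (2015).
\bibitem{Stein} C. Stein, \textit{Approximate Computation of Expectations} (IMS, 1986).
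\bibitem{HM} J. M. Hammersley and K. W. Morton, Proc. Cambridge Philos. Soc. \textbf{52}, 449 (1956).
\bibitem{TD} B. M. Terhal and D. P. DiVincenzo, Phys. Rev. A \textbf{65}, 032325 (2002).
\bibitem{Glynn} D. G. Glynn, Eur. J. Combin. \textbf{31}, 1887 (2010).
\bibitem{Valiant} L. G. Valiant, Theor. Comput. Sci. \textbf{8}, 189 (1979).
\bibitem{JR} R. Jackiw and C. Rebbi, Phys. Rev. D \textbf{13}, 3398 (1976).
\bibitem{SSH} W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. \textbf{42}, 1698 (1979).
\bibitem{JS} R. Jackiw and J. R. Schrieffer, Nucl. Phys. B \textbf{190}, 253 (1981).
\bibitem{KS} S. Kivelson and J. R. Schrieffer, Phys. Rev. B \textbf{25}, 6447 (1982).
\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Statist. \textbf{22}, 558 (1951).
\bibitem{BE} P. Borwein and T. Erd\'elyi, \textit{Polynomials and Polynomial Inequalities} (Springer, 1995).
\bibitem{SL} V. E. Shapiro and V. M. Loginov, Physica A \textbf{91}, 563 (1978).
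\end{thebibliography}

\end{document}
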